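\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{rems}[rem]{Remarks}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\mathfrak p}
\newcommand{\ve}{\varepsilon}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\too}{\rightsquigarrow}

\begin{document}

\title{Krylov matrices and feedback cyclisation over Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,B)$ be a reachable pair of matrices over a commutative ring. It is called cyclisable if, for some matrix $F$, the image of $B$ contains a cyclic vector for $A+BF$. We prove that every reachable pair over $\mb C[y]$ is cyclisable. This settles the 1981 conjecture of Bumby, Sontag, Sussmann and Vasconcelos. More generally, we determine all Dedekind domains over which every reachable pair is cyclisable. We also obtain a local-global principle for individual pairs in which $B$ has rank at least three.
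\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative ring and let $A$ and $B$ be matrices over $R$ of sizes $n\times n$ and $n\times m$. The pair $(A,B)$ is {\it reachable} if the columns of $B,AB,\ldots,A^{n-1}B$ generate $R^n$. It is {\it cyclisable} if there are an $m\times n$ matrix $F$ over $R$ and a vector $v\in R^m$ such that
$$Bv,\ (A+BF)Bv,\ \ldots,\ (A+BF)^{n-1}Bv$$
is a basis of $R^n$. One calls $R$ an {\it FC ring} (for feedback cyclisation) if all reachable pairs over $R$ are cyclisable. The conjecture of Bumby, Sontag, Sussmann and Vasconcelos, which goes back to \cite{BSSV}, says that $\mb C[y]$ is an FC ring. In the language of control theory: a polynomial one-parameter family of controllable complex linear systems can be made controllable from a single input by a feedback which is polynomial in the parameter.

We will prove this conjecture. It is a special case of Theorem~\ref{thm.FC}, which says that a Dedekind domain $R$ is an FC ring if and only if its class group is torsion-free and the cokernel of $R^\times\to(R/I)^\times$ is divisible for every nonzero ideal $I$.

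Our starting point is an idea from Tange's work on highest weight vectors. In \cite[Lem.~1]{T} he sends a nilpotent matrix $A$ to the Krylov matrix $(Ae_1|\cdots|A^{n-1}e_1)$. This map can be inverted where a certain determinant $d$ is nonzero, so questions about powers of $A$ become questions about minors on a linear space of matrices. We do the same with the pairs $(A+BF,Bv)$ in place of the nilpotent matrices. Over a field this linearisation already underlies Hautus' proof \cite{Ha} of Heymann's lemma. Over a ring it leaves a Diophantine problem: a determinantal form $d$ of degree $n$ must take a unit value. We solve this problem by approximation. In the hardest case a chain of minors provides coordinates in which one can move inside the level sets of $d$.

We now describe earlier work. Fields are FC rings by Heymann's lemma \cite{He}. In \cite{BSSV} it is shown that $\mb Z$ and $\mb R[y]$ are not; the obstruction is a quadratic residue condition. Torsion in the class group appears as an obstruction in the work of Hautus and Sontag \cite{HS}. So obstructions of both kinds in Theorem~\ref{thm.FC} are known, and the new assertion is that there are no others. For $\mb C[y]$, Schmale \cite{Sch} proved the conjecture in dimension three, and Brewer, Klingler and Schmale \cite{BKS} proved the weaker statement that the characteristic polynomial of $A+BF$ can be prescribed. Further families of pairs were treated by Schmale and Sharma \cite{SS}. Their approach led to a conjecture on Toeplitz pencils, see also \cite{KG}, which we neither use nor prove. To my knowledge the general case has remained open.

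Here is an outline. Section~\ref{s.prelim} contains the two standard theorems that we quote and a lemma on coprime values of polynomials. In Section~\ref{s.krylov} we introduce the form $d$ and study it as a function of its last column of variables. This is enough when $B$ has rank at least three. For rank two we need the deformations constructed in Section~\ref{s.hankel}. The main theorems are proved in Section~\ref{s.FC}. In Section~\ref{s.d} we give a local-global principle which also applies over rings such as $\mb Z$ and $\mb R[y]$.

\section{Preliminaries}\label{s.prelim}

All rings are commutative. For a ring $\Lambda$ we write $\Lambda^\times$ for its unit group, $\Mat_{n,m}(\Lambda)$ for the module of $n\times m$ matrices, and $e_1,\ldots,e_n$ for the standard basis of $\Lambda^n$. A {\it pair of dimension $n\ge1$} is an element $(A,B)$ of $\Mat_{n,n}(\Lambda)\times\Mat_{n,m}(\Lambda)$. Its {\it rank}, when $\Lambda$ is a domain, is the rank of $B$ over the field of fractions.

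From now on $R$ is a Dedekind domain which is not a field, and $K$ is its field of fractions. A {\it prime} is a maximal ideal of $R$. The localisation and the completion at a prime $\p$ are denoted by $R_\p$ and $\hat R_\p$. For a finite set $S$ of primes we let $R_S$ be the ring of elements of $K$ that lie in $R_\p$ for all $\p\notin S$. The class group is denoted by $\Pic(R)$, and for a nonzero ideal $I$ we put
$$C(I)=\operatorname{coker}\big(R^\times\to(R/I)^\times\big).$$
An abelian group is {\it $N$-divisible} if each of its elements is an $N$-th power, and {\it divisible} if this holds for all $N\ge1$.

We will use the following two results.

\smallskip
\noindent{\it The approximation lemma} \cite[Ch.~I, \S3]{Se}. If $S$ is a finite set of primes and $c\in K$, then there are elements of $R_S$ which are arbitrarily close to $c$ in the $\p$-adic topologies for all $\p\in S$ simultaneously.

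\smallskip
\noindent{\it The Brunovsk\'y normal form} \cite{Br}, \cite[\S5.2]{So}. Let $(A,B)$ be a reachable pair of dimension $n$ and rank $\rho$ over a field $E$. Then there are $P\in\GL_n(E)$, $F\in\Mat_{m,n}(E)$ and a partition $k_1\ge\cdots\ge k_\rho\ge1$ of $n$ with the following properties. The matrix $P(A+BF)P^{-1}$ is block diagonal with blocks of sizes $k_1,\ldots,k_\rho$, each having ones just below the diagonal and zeros elsewhere. The space $P(\im B)$ is spanned by the first basis vectors of the blocks.

\smallskip
The next lemma is a form of strong approximation for the complement of a closed subset of codimension two in affine space. Results of this kind are well known, see e.g.\ \cite{CX} for number fields. We give a proof, since we need it for arbitrary $R$. The empty set counts as having codimension $\ge2$.

\begin{lem}\label{lem.coprime}
Let $p_1,\ldots,p_l\in R[z_1,\ldots,z_N]$ have a common zero set $Z\subseteq\overline K{}^N$ of codimension $\ge2$, and let $J$ be a nonzero ideal of $R$. Assume that for each prime $\p\not\supseteq J$ the $p_i$ do not all vanish on the whole of $(R/\p)^N$. Let $z^0\in R^N$ and $0\ne f\in K[z_1,\ldots,z_N]$. Then there is a $z\in R^N$ such that $z\equiv z^0$ modulo $J$, $f(z)\ne0$, and every prime which contains all $p_i(z)$ contains $J$.
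\end{lem}
\begin{proof}
Call $z\in R^N$ {\it good} at $\p$ if some $p_i(z)$ is not in $\p$. Nonzero ideals of $R$ are infinite, so every congruence class in $R^N$ modulo such an ideal is Zariski dense. Choose $w\equiv z^0$ modulo $J$ with $w\notin Z$ and $f(w)\ne0$. Let $T$ be the finite set of primes $\p\not\supseteq J$ at which $w$ is not good. The lines joining $w$ to the points of $Z$ lie in a proper closed subset of $\overline K{}^N$. By the Chinese Remainder Theorem we can choose $w'\equiv z^0$ modulo $J$ outside this subset and good at all primes in $T$.

The polynomials $p_i(w+\tau(w'-w))\in R[\tau]$ have no common root in $\overline K$. So the ideal that they generate contains a nonzero $c\in R$. Choose $\tau\in R$ congruent to $1$ modulo the primes in $T$, congruent to $0$ modulo the other primes containing $c$, and not a root of the nonzero polynomial $f(w+\tau(w'-w))$. Then $z=w+\tau(w'-w)$ has the required properties.
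\end{proof}

\section{The Krylov map}\label{s.krylov}

In this section we replace the unknowns $F$ and $v$ by unknowns on which the Krylov matrix depends linearly. Let $(A,B)$ be a pair of dimension $n$ over a ring $\Lambda$. For $u=(u_1|\cdots|u_n)\in\Mat_{m,n}(\Lambda)$ define
$$x_0=0,\qquad x_i=Ax_{i-1}+Bu_i\quad(1\le i\le n),$$
and put $X(u)=(x_1|\cdots|x_n)$ and $d(u)=\det X(u)$. The map $X$ is linear, so $d$ is a form of degree $n$. Both parts of the following lemma are in essence in \cite{Ha}; part (i) is our analogue of \cite[Lem.~1(i)]{T}.

\begin{lem}\label{lem.varphi}
Put $\varphi(F,v)=\big(Bv\,|\,(A+BF)Bv\,|\cdots|\,(A+BF)^{n-1}Bv\big)$.
\begin{enumerate}[{\rm(i)}]
\item Every matrix $\varphi(F,v)$ is of the form $X(u)$, and every invertible matrix $X(u)$ is of the form $\varphi(F,v)$. So $(A,B)$ is cyclisable if and only if $d(u)\in\Lambda^\times$ for some $u\in\Mat_{m,n}(\Lambda)$.
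\item Assume that $\Lambda$ is a field and that $(A,B)$ is reachable. If $0\le j<n$ and $x_1,\ldots,x_j$ are independent, then $u_{j+1}$ can be chosen such that $x_1,\ldots,x_{j+1}$ are independent.
\end{enumerate}
\end{lem}
\begin{proof}
(i).\ Given $F$ and $v$, take $u_1=v$ and $u_{i+1}=F(A+BF)^{i-1}Bv$. Conversely, if $X(u)$ is invertible, take $v=u_1$ and $F=(u_2|\cdots|u_n|0)X(u)^{-1}$. Then $x_1=Bv$ and $(A+BF)x_i=x_{i+1}$ for $1\le i<n$.

\noindent(ii).\ Let $W$ be the span of $x_1,\ldots,x_j$. If no choice works, then $Ax_j+\im B\subseteq W$. So $W$ contains $Ax_j$ and $\im B$, and therefore also $Ax_i=x_{i+1}-Bu_{i+1}$ for $i<j$. Thus $W$ is a proper $A$-stable subspace containing $\im B$. This contradicts reachability.
\end{proof}

Write $u'=(u_1|\cdots|u_{n-1})$. Expanding along the last column we get
\begin{equation}\label{eq.last}
d(u)=d_0(u')+\sum_{j=1}^md_j(u')\,u_{jn}\,,
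\end{equation}
where $d_0=\det(x_1|\cdots|x_{n-1}|Ax_{n-1})$ and $d_j=\det(x_1|\cdots|x_{n-1}|B_j)$, with $B_j$ the $j$-th column of $B$. These polynomials are homogeneous. Let $I(u')$ be the ideal of $\Lambda$ generated by $d_1(u'),\ldots,d_m(u')$. For fixed $u'$ the values of $d$ form the coset $d_0(u')+I(u')$.

Next we describe the image of $X$ for a reachable pair over a field $E$. Let $P$ and $k_1,\ldots,k_\rho$ be given by the Brunovsk\'y normal form. For $h=(h_1,\ldots,h_\rho)\in(E[t]/(t^n))^\rho$ let $M(h)$ be the $n\times n$ matrix whose rows are the coefficient vectors, with respect to $1,t,\ldots,t^{n-1}$, of
$$h_1,\ th_1,\ \ldots,\ t^{k_1-1}h_1,\quad\ldots,\quad h_\rho,\ th_\rho,\ \ldots,\ t^{k_\rho-1}h_\rho\,.$$
The image of $X$ is defined by the conditions $x_i-Ax_{i-1}\in\im B$, which do not change when $A$ is replaced by $A+BF$. After multiplication by $P$ they say that, within each block, every row but the first is the preceding row shifted one place to the right. So there is a surjective linear map $\pi:\Mat_{m,n}(E)\to(E[t]/(t^n))^\rho$ with
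\begin{equation}\label{eq.normal}
PX(u)=M(\pi(u))\,.
\end{equation}

\begin{lem}\label{lem.codim}
Let $(A,B)$ be a reachable pair of rank $\rho\ge2$ over a field $E$.
\begin{enumerate}[{\rm(i)}]
\item There is a $u'\in\Mat_{m,n-1}(E)$ with $I(u')\ne0$.
\item The $u'\in\Mat_{m,n-1}(\overline E)$ for which $x_1,\ldots,x_{n-1}$ are dependent form a set of codimension $\ge2$.
\item If $\rho\ge3$, then the common zero set of $d_1,\ldots,d_m$ in $\Mat_{m,n-1}(\overline E)$ has codimension $\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
None of the conditions involves $u_n$, and inverse images under $\pi$ preserve codimension. So by \eqref{eq.normal} we may work with the matrices $M(h)$.

\noindent(i).\ Since $e_{k_1+1}\in P(\im B)$, it is enough to find $h$ such that the rows of $M(h)$ other than $h_2$ are independent modulo $t^{n-1}$. Take $h_2=1$, and take $h_1=1$ if $k_2=1$ and $h_1=1+t^{k_2-1}$ if $k_2>1$. Then $th_2,\ldots,t^{k_2-1}h_2$ and $h_1,\ldots,t^{k_1-1}h_1$ together span the polynomials of degree $\le k_1+k_2-2$. The choice $h_j=t^{k_1+\cdots+k_{j-1}-1}$ for $j\ge3$ supplies the remaining monomials of degree $\le n-2$.

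\noindent(ii).\ A relation between the first $n-1$ columns of $M(h)$ gives a linear form
$$\theta\Big(\sum_i c_it^i\Big)=c_{q-1}+\sum_{i<q-1}\theta_ic_i\,,\qquad 1\le q\le n-1,$$
which vanishes on all rows. For fixed $\theta$ the equations $\theta(t^ih_j)=0$, $0\le i<\min(k_j,q)$, are triangular, hence independent, linear conditions on $h$. Their number $\sum_j\min(k_j,q)$ is at least $q+1$: if $k_1\ge q$ this follows from $\rho\ge2$, and otherwise the number is $n$. Since $\theta$ depends on $q-1$ parameters, the codimension is at least $2$.

\noindent(iii).\ By (ii) we need only consider the common zeros at which $x_1,\ldots,x_{n-1}$ are independent. There the hyperplane spanned by these vectors contains $\im B$. An equation of this hyperplane gives polynomials $p_1,\ldots,p_\rho$, not all zero, with
$$\deg p_j<k_j,\qquad p_j(0)=0,\qquad \sum_jp_jh_j\equiv0\pmod{t^{n-1}}.$$
Let $t^q$ be the highest power of $t$ which divides all $p_j$, so $1\le q<k_1$. For given $q$ the tuple $(p_j)$ depends, up to a scalar, on at most
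$$(k_1-q)+\sum_{j\ge2}(k_j-1)-1=n-q-\rho$$
parameters. For a fixed tuple the map $h\mapsto\sum_jp_jh_j$ has as its image the ideal generated by $t^q$, so the congruence imposes $n-1-q$ independent linear conditions. The codimension is therefore at least $\rho-1\ge2$.
\end{proof}

For a reachable pair over $R$ of rank $\ge2$ we denote by $\Sigma$ the set of primes modulo which $B$ has rank one. This set is finite. By reachability $B$ is nonzero modulo every prime, so it has rank $\ge2$ modulo the primes outside $\Sigma$.

\begin{prop}\label{prop.values}
Let $(A,B)$ be a reachable pair over $R$ of rank $\rho\ge2$.
\begin{enumerate}[{\rm(i)}]
\item Let $f$ be a nonzero polynomial over $K$ in the entries of $u'$. Then there is a $u'\in\Mat_{m,n-1}(R)$ such that $f(u')\ne0$, $I(u')\ne0$ and $d_0(u')$ is invertible modulo $I(u')$.
\item Assume $\rho\ge3$ and let $c\in R$. Suppose that for each $\p\in\Sigma$ the equation $d(u)=c$ has a solution over $\hat R_\p$ with $I(u')\ne0$. Then it has a solution over $R$.
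\end{enumerate}
\end{prop}
\begin{proof}
(i).\ By Lemma~\ref{lem.codim}(i) there is a $j\ge1$ with $d_j\ne0$. Apply Lemma~\ref{lem.coprime} to the maximal minors of $(x_1|\cdots|x_{n-1})$, the ideal $J=R$ and the polynomial $fd_j$. Its hypotheses hold by Lemma~\ref{lem.codim}(ii) over $K$ and Lemma~\ref{lem.varphi}(ii) over the residue fields. We obtain a $u'$ with $f(u')d_j(u')\ne0$ for which $x_1,\ldots,x_{n-1}$ are independent modulo every prime. By Lemma~\ref{lem.varphi}(ii) there is for each prime $\p$ a $u_n$ with $d(u)\notin\p$. So, by \eqref{eq.last}, no prime contains both $d_0(u')$ and $I(u')$.

\noindent(ii).\ For $\p\in\Sigma$ let $u'_\p$ consist of the first $n-1$ columns of the given solution, and write $I(u'_\p)=\p^{\nu_\p}\hat R_\p$. Then $c\equiv d_0(u'_\p)$ modulo $\p^{\nu_\p}$. By Lemma~\ref{lem.codim}(i) and (iii) we can apply Lemma~\ref{lem.coprime} to $d_1,\ldots,d_m$ and $J=\prod_{\p\in\Sigma}\p^{\nu_\p+1}$. This gives a $u'$ over $R$ such that $u'\equiv u'_\p$ modulo $\p^{\nu_\p+1}$ for all $\p\in\Sigma$, and such that no prime outside $\Sigma$ contains $I(u')$. It follows that $I(u')=\prod_{\p\in\Sigma}\p^{\nu_\p}$ and that $c\in d_0(u')+I(u')$.
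\end{proof}

\section{Certain Hankel determinants}\label{s.hankel}

For $\rho=2$ the polynomials $d_1,\ldots,d_m$ can have a common factor, and the proof of Proposition~\ref{prop.values}(ii) breaks down. As a substitute we will join points in a level set of $\det M$ by polynomial maps which are defined over $\mb Z$.

Fix integers $a\ge b\ge1$ and put $n=a+b$ and $r=a-b$. We write the points of affine $2n$-space as $x=(g,h)$, where $g=\sum_{j<n}g_jt^j$ and $h=\sum_{j<n}h_jt^j$. So in this section the subscripts on $g$ and $h$ indicate coefficients. Let $\mc A$ be the polynomial ring over $\mb Z$ in the $g_j$ and $h_j$. Put $f_0=g_0$. For $1\le i\le b$ let $f_i\in\mc A$ be the determinant of the matrix whose rows are the coefficient vectors modulo $t^{r+2i}$ of
$$g,\ tg,\ \ldots,\ t^{r+i-1}g,\quad t^{i-1}h,\ \ldots,\ th,\ h\,.$$
It is homogeneous of degree $r+2i$ and involves only the $g_j$ and $h_j$ with $j<r+2i$. For $(k_1,k_2)=(a,b)$ we have $f_b=\pm\det M(g,h)$.

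When $g_0$ is invertible we write $h/g=\sum_j\psi_jt^j$ and put
$$s_j=\psi_{r+j}\quad(1\le j\le2b-1),\qquad H_i=\det(s_{p+q-1})_{1\le p,q\le i}\,,\qquad H_0=1.$$
Multiplication by $g$ modulo $t^{r+2i}$ has determinant $g_0^{r+2i}$. Dividing all rows by $g$ we therefore obtain, for $1\le i\le b$,
\begin{equation}\label{eq.hankel}
f_i=g_0^{r+2i}H_i\,.
\end{equation}
Furthermore,
\begin{equation}\label{eq.triang}
H_i=H_{i-1}s_{2i-1}+(\text{a polynomial in }s_1,\ldots,s_{2i-2}).
\end{equation}
For $l\ge1$ the difference $\psi_l-(g_0h_l-h_0g_l)/g_0^2$ involves only coefficients of index $<l$. So for $i\ge2$ and $l=r+2i-1$ we get the following identity in $\mc A$:
\begin{equation}\label{eq.top}
f_i=f_{i-1}(g_0h_l-h_0g_l)+(\text{a polynomial in the }g_j,h_j\text{ with }j<l).
\end{equation}

We also need two facts about $f_1$. It lies in the ideal $(g_0,h_0)$, as one sees from the first column of its matrix. Secondly, it is a linear form in $h_0,\ldots,h_{r+1}$ whose coefficients generate the unit ideal of $\mb Z[g_0,\ldots,g_{r+1}][g_1^{-1}]$. Indeed, the coefficient of $h_{r+1}$ is $g_0^{r+1}$, and that of $h_0$ is congruent to $\pm g_1^{r+1}$ modulo $g_0$.

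For a ring $\Lambda$ let $\Omega(\Lambda)$ be the set of $x\in\Lambda^{2n}$ at which $f_0,\ldots,f_{b-1}$ are units. By \eqref{eq.hankel} and \eqref{eq.triang} the functions
\begin{equation}\label{eq.chart}
f_0,\ldots,f_b;\quad g_1,\ldots,g_{n-1};\quad\psi_0,\ldots,\psi_r;\quad s_2,s_4,\ldots,s_{2b-2}
\end{equation}
are coordinates on $\Omega$. By this we mean that, for every ring $\Lambda$, they give a bijection from $\Omega(\Lambda)$ onto $(\Lambda^\times)^b\times\Lambda^{2n-b}$. To invert it, one solves successively for $s_1,s_3,\ldots,s_{2b-1}$ and then recovers $h$ from $g$ and $h/g$.

A {\it deformation} is a tuple $\Phi=\Phi(z,x)\in\mc A[z_1,\ldots,z_q]^{2n}$, for some $q\ge0$, such that
\begin{equation}\label{eq.deform}
\Phi(0,x)=x\qquad\text{and}\qquad f_b(\Phi(z,x))=f_b(x).
\end{equation}
For $x,x'\in K^{2n}$ we write $x\too x'$ if $x'=\Phi(z,x)$ for some deformation $\Phi$ and some $z\in K^q$. This relation is transitive, because $\Phi'(z',\Phi(z,x))$ is a deformation whenever $\Phi$ and $\Phi'$ are.

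Denominators in $x$ can be removed as follows. Let $0\ne f\in\mc A$ and suppose that $\Phi\in\mc A[f^{-1}][z_1,\ldots,z_q]^{2n}$ satisfies \eqref{eq.deform}. Its constant term in $z$ has no denominator, so $\Phi(f^Nz,x)$ is a deformation for large $N$. Hence
\begin{equation}\label{eq.clear}
x\too\Phi(z,x)\quad\text{for all }z\in K^q\text{ and all }x\in K^{2n}\text{ with }f(x)\ne0.
\end{equation}

\begin{prop}\label{prop.join}
Let $x,x'\in\Omega(K)$. Assume that $f_b(x')=f_b(x)$ and that $f_i(x')/f_i(x)$ is a square in $K$ for $1\le i<b$. Then $x\too x'$.
\end{prop}
\begin{proof}
We show that each of the following changes to a point of $\Omega(K)$ can be made by the relation $\too$. By \eqref{eq.chart} this implies the proposition.
\begin{enumerate}[(a)]
\item Change the coordinates \eqref{eq.chart} other than $f_0,\ldots,f_b$ arbitrarily.
\item Give $f_0$ any nonzero value and keep $f_1,\ldots,f_b$ fixed.
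\item For $1\le i<b$, multiply $f_i$ by any nonzero square and keep the other $f_j$ fixed.
\end{enumerate}

\noindent(a).\ Translation of these coordinates by independent variables is defined over $\mc A[(f_0\cdots f_{b-1})^{-1}]$ and satisfies \eqref{eq.deform}. So \eqref{eq.clear} applies.

\noindent(b).\ By (a) we may assume that $g_1\ne0$ at our point. Let $z$ be a single variable and put $\Lambda=\mc A[(g_1f_1\cdots f_{b-1})^{-1}][z]$. By \eqref{eq.clear} it suffices to find $(\tilde g,\tilde h)\in\Lambda^{2n}$, congruent to the generic point $(g,h)$ modulo $z$, with $\tilde g_0=g_0+z$ and $f_i(\tilde g,\tilde h)=f_i(g,h)$ for $1\le i\le b$.

We start with $(\tilde g,\tilde h)=(g+z,h)$ and correct $f_1,\ldots,f_b$ in turn. At each stage the error $f_i(g,h)-f_i(\tilde g,\tilde h)$ lies in $z\Lambda$. The coefficients of the linear form $f_1(g+z,-)$ generate the unit ideal of $\Lambda$. So we can remove the first error by adding elements of $z\Lambda$ to $\tilde h_0,\ldots,\tilde h_{r+1}$. Now let $2\le i\le b$ and suppose that $f_1,\ldots,f_{i-1}$ have been corrected. Then $f_1(\tilde g,\tilde h)$ and $f_{i-1}(\tilde g,\tilde h)$ are units. Since $f_1\in(g_0,h_0)$, the elements $\tilde g_0$ and $\tilde h_0$ generate the unit ideal. By \eqref{eq.top} we can remove the error in $f_i$ by adding elements of $z\Lambda$ to $\tilde g_l$ and $\tilde h_l$, where $l=r+2i-1$. This does not affect $f_0,\ldots,f_{i-1}$.

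\noindent(c).\ Let $\Omega_i(\Lambda)\supseteq\Omega(\Lambda)$ be the set of points at which the $f_j$ with $0\le j<b$ and $j\ne i$ are units. At such a point $H_{i-1}$ is a unit. Write the Hankel matrix $(s_{p+q-1})$ of size $i+1$ in block form
$$\begin{pmatrix}U&V\\V^{\rm T}&W\end{pmatrix},\qquad W=\begin{pmatrix}s_{2i-1}&s_{2i}\\s_{2i}&s_{2i+1}\end{pmatrix},$$
and consider the Schur complement
$$Q=W-V^{\rm T}U^{-1}V=\begin{pmatrix}\alpha&\beta\\\beta&\gamma\end{pmatrix}.$$
For $i=1$ this means $Q=W$. We have $H_i=H_{i-1}\alpha$ and $H_{i+1}=H_{i-1}\det Q$.

The matrix $U$ and the first column of $V$ involve only $s_1,\ldots,s_{2i-2}$, and the second column of $V$ involves only $s_1,\ldots,s_{2i-1}$. So $(s_{2i-1},s_{2i},s_{2i+1})\mapsto(\alpha,\beta,\gamma)$ is a unitriangular change of variables. Together with \eqref{eq.triang} this shows that a point of $\Omega_i(\Lambda)$ is determined by
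$$g;\quad\psi_0,\ldots,\psi_r;\quad s_1,\ldots,s_{2i-2};\quad Q;\quad s_{2j-2}\text{ and }H_j\ \ (i+2\le j\le b),$$
and that these data are subject only to the conditions that $g_0$ and the $H_j$ with $j<b$, $j\ne i$, are units.

We let $\sigma\in\SL_2(\Lambda)$ act on $\Omega_i(\Lambda)$ by replacing $Q$ by $\sigma Q\sigma^{\rm T}$ and keeping the other data. This action is natural in $\Lambda$ and preserves all $f_j$ with $j\ne i$. Applying an elementary matrix with off-diagonal entry $z$ to the generic point of $\Omega_i$ we get a tuple which satisfies \eqref{eq.deform}. The elementary matrices generate $\SL_2(K)$, so \eqref{eq.clear} gives $x\too\sigma\cdot x$ for all $\sigma\in\SL_2(K)$ and $x\in\Omega_i(K)$. Finally, ${\rm diag}(\mu,\mu^{-1})$ multiplies $\alpha$, and hence $f_i$, by $\mu^2$.
\end{proof}

\begin{rem}
Step (c) is modelled on Cazanave's work \cite{Ca} on algebraic homotopy classes of rational functions, where a symmetric matrix is also changed by $\SL_2$-moves in blocks of size two. The device \eqref{eq.clear} is familiar from the theory of additive group actions, cf.\ the replicas in \cite{AFKKZ}. A chain of polynomial curves over $K$ would not be enough for us. We need that a deformation starting at a point over $R_S$ has all its coefficients in $R_S$.
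\end{rem}

\section{Feedback cyclisation}\label{s.FC}

We can now prove our main results. The idea is to find a value of $d$ of the form $\ve\mu^{2n}$ with $\ve$ a unit, to divide the argument by $\mu^2$, and then to remove the resulting denominators without changing the value $\ve$.

\begin{thm}\label{thm.main}
Let $(A,B)$ be a reachable pair over $R$ of dimension $n$ and rank $\rho\ge2$. If $C(I)$ is $2n$-divisible for every nonzero ideal $I$, then $(A,B)$ is cyclisable.
\end{thm}
\begin{proof}
By Lemma~\ref{lem.varphi}(i) we have to show that $d$ takes a unit value on $\Mat_{m,n}(R)$.

We begin with a construction that is used for all $\rho$. Let $u'$ be as in Proposition~\ref{prop.values}(i), put $I=I(u')$, and let $S$ be any nonempty finite set of primes. By assumption $d_0(u')\equiv\ve\mu^{2n}$ modulo $I$ for some $\ve\in R^\times$ and some $\mu\in R$ which is invertible modulo $I$. After changing $\mu$ modulo $I$ we may assume that it lies in no prime of $S$. By \eqref{eq.last} there is a $u_n\in R^m$ with $d(u'|u_n)=\ve\mu^{2n}$. Put
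\begin{equation}\label{eq.u1}
u^*=\mu^{-2}(u'|u_n)\,.
\end{equation}
Then $d(u^*)=\ve$, the entries of $u^*$ lie in $R_\p$ for all $\p\in S$, and $d_1,\ldots,d_m$ do not all vanish at $u^*$.

If $\rho\ge3$, then we take $S\supseteq\Sigma$ and the result follows from Proposition~\ref{prop.values}(ii).

Now let $\rho=2$. Apply \eqref{eq.normal} over $K$ and use the notation of Section~\ref{s.hankel} with $(a,b)=(k_1,k_2)$. We get a surjective linear map $\pi:\Mat_{m,n}(K)\to K^{2n}$ and an element $\delta=\pm\det P$ of $K^\times$ with
$$f_b(\pi(u))=\delta\,d(u)\,.$$
Fix a linear right inverse $\iota$ of $\pi$. For $i<b$ the polynomial $f_i\circ\pi$ is nonzero, since $\Omega(K)$ is not empty. It depends only on $u'$, since $f_i$ involves only entries in the first $n-1$ columns of $M(g,h)$.

Choose $u'$ as in Proposition~\ref{prop.values}(i) with $f=\prod_{i<b}f_i\circ\pi$. For $i<b$ let $c_i\in K^\times$ be the value of $f_i\circ\pi$ at $u'$. Next choose $S$ so large that the matrices of $\pi$ and $\iota$ have entries in $R_S$ and that $\delta,c_0,\ldots,c_{b-1}\in R_S^\times$. Finally, define $u^*$ by \eqref{eq.u1}. Since the $f_i$ are homogeneous, the point $x^*=\pi(u^*)\in\Omega(K)$ satisfies
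$$f_i(x^*)\in c_i(K^\times)^2\quad(i<b),\qquad f_b(x^*)=\delta\ve\,.$$
By \eqref{eq.chart} there is a point $x^0\in\Omega(R_S)$ with $f_i(x^0)=c_i$ for $i<b$ and $f_b(x^0)=\delta\ve$. Proposition~\ref{prop.join} gives a deformation $\Phi$ and a $z^*\in K^q$ with $\Phi(z^*,x^0)=x^*$.

Consider the polynomial map $\Psi:K^q\times\Mat_{m,n}(K)\to\Mat_{m,n}(K)$ given by
$$\Psi(z,w)=\iota\big(\Phi(z,x^0)\big)+w-\iota(\pi(w))\,.$$
Its coefficients lie in $R_S$. We have $\pi(\Psi(z,w))=\Phi(z,x^0)$, so $d(\Psi(z,w))=\ve$ for all $z$ and $w$. Furthermore $\Psi(z^*,u^*)=u^*$ has its entries in $R_\p$ for all $\p\in S$, and this is an open condition in the $\p$-adic topologies. By the approximation lemma we can therefore find $z$ and $w$ with entries in $R_S$ such that $\Psi(z,w)$ has its entries in $R_\p$ for all $\p\in S$. These entries also lie in $R_S$, so they lie in $R$. Thus $d$ takes the value $\ve$ on $\Mat_{m,n}(R)$.
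\end{proof}

\begin{thm}\label{thm.FC}
The Dedekind domain $R$ is an FC ring if and only if $\Pic(R)$ is torsion-free and $C(I)$ is divisible for every nonzero ideal $I$.
\end{thm}
\begin{proof}
Assume that the two conditions hold and let $(A,B)$ be reachable. By Theorem~\ref{thm.main} we may assume that its rank is one. Then $L=\im B$ is projective of rank one. The map $L^{\oplus n}\to R^n$, $(l_0,\ldots,l_{n-1})\mapsto\sum_iA^il_i$, is a surjection of projective modules of equal rank, so it is an isomorphism. Hence $L^{\otimes n}\cong R$, and therefore $L$ is free. If $Bv$ generates $L$, then $Bv,ABv,\ldots,A^{n-1}Bv$ is a basis of $R^n$.

Conversely, assume that $R$ is an FC ring. Let $L$ be projective of rank one with $L^{\otimes n}\cong R$. By Steinitz' theorem we may identify $L^{\oplus n}$ with $R^n$. Let $A$ shift each summand to the next and kill the last, and let the columns of $B$ generate the first summand. This pair is reachable. So the first summand contains a member of a basis of $R^n$. Such a vector is not in $\p L$ for any prime $\p$, so it generates $L$. Thus $\Pic(R)$ is torsion-free.

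Finally, let $I$ be a nonzero ideal, let $c\in R$ be invertible modulo $I$, and let $n\ge2$. Define $A$ by $Ae_i=e_{i+1}$ for $i\le n-2$, $Ae_{n-1}=ce_n$ and $Ae_n=0$. Let the columns of $B$ generate $Re_1+IR^n$. This pair is reachable. Modulo $I$ every matrix $X(u)$ is upper triangular with diagonal $(\lambda,\ldots,\lambda,c\lambda)$, where $\lambda$ is the first entry of $x_1$. By Lemma~\ref{lem.varphi}(i) some $c\lambda^n$ is congruent to a unit of $R$. So the class of $c$ in $C(I)$ is an $n$-th power.
\end{proof}

\begin{cor}
Let $k$ be a field. Then $k[y]$ is an FC ring if and only if $k$ is algebraically closed of characteristic $0$. In particular, the conjecture of Bumby, Sontag, Sussmann and Vasconcelos holds.
\end{cor}
\begin{proof}
The class group of $k[y]$ is trivial. If $k$ is algebraically closed of characteristic $0$ and $I\ne0$, then $k[y]/I$ is a product of rings $k[y]/(y-c)^e$. Their unit groups are divisible, by the binomial series. So Theorem~\ref{thm.FC} applies.

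Conversely, let $k[y]$ be an FC ring. The group $C((y^2))$ is the additive group of $k$, so $k$ has characteristic $0$. Every finite extension $E$ of $k$ is then of the form $k[y]/(f)$ with $f(0)\ne0$, and $E^\times\cong C((yf))$ is divisible. If $k$ were not algebraically closed, then some finite extension $E$ of $k$ would have a cyclic extension of prime degree $p$. This remains true after adjoining the $p$-th roots of unity to $E$. By Kummer theory $E^\times$ is then not $p$-divisible, a contradiction.
\end{proof}

\begin{rems}
1.\ Let $R$ be the coordinate ring of a smooth irreducible complex affine curve. The groups $(R/I)^\times$ are divisible. So by Theorem~\ref{thm.main} every reachable pair of rank $\ge2$ over $R$ is cyclisable, whatever the genus of the curve.\\
2.\ Let $k$ be algebraically closed of characteristic $p>2$. Then all reachable pairs of dimension $n$ over $k[y]$ are cyclisable if and only if $p\nmid n$. This follows from Theorem~\ref{thm.main} and the proof of Theorem~\ref{thm.FC}, with $I=(y^2)$ and $c=1+y$ for the converse.
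\end{rems}

\section{Further properties of the form $d$}\label{s.d}

When $R$ is not an FC ring one would like to know which reachable pairs are cyclisable. We answer this for pairs of rank $\ge3$ when the characteristic of $K$ does not divide $n$. Only the finitely many primes in $\Sigma$ play a role. For $\p\in\Sigma$ let $\xi$ span the image of $B$ modulo $\p$, and put
$$\delta_\p=\det(\xi\,|\,A\xi\,|\cdots|\,A^{n-1}\xi)\in R/\p\,.$$
This element is nonzero by reachability. Another choice of $\xi$ multiplies it by an $n$-th power.

\begin{thm}\label{thm.hasse}
Let $(A,B)$ be a reachable pair over $R$ of dimension $n$ and rank $\ge3$, and assume that $n\ne0$ in $K$.
\begin{enumerate}[{\rm(i)}]
\item A nonzero element of $R$ is a value of $d$ over $R$ if and only if it is a value of $d$ over $\hat R_\p$ for every $\p\in\Sigma$. So $(A,B)$ is cyclisable if and only if some unit of $R$ satisfies these local conditions.
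\item Assume that $n$ lies in no prime of $\Sigma$. Then $(A,B)$ is cyclisable if and only if there is an $\ve\in R^\times$ such that $\ve/\delta_\p$ is an $n$-th power in $R/\p$ for all $\p\in\Sigma$.
\end{enumerate}
\end{thm}
\begin{proof}
(i).\ Let $d(u)=c\ne0$ with $u$ over $\hat R_\p$. By Lemma~\ref{lem.codim}(i) there are matrices $\tilde u$ over $\hat R_\p$, arbitrarily close to $u$, at which $d_1,\ldots,d_m$ do not all vanish. Since $n\ne0$ in $K$, Hensel's lemma shows that $d(\tilde u)/c=\lambda^n$ with $\lambda\in\hat R_\p^\times$ once $\tilde u$ is close enough to $u$. Then $\lambda^{-1}\tilde u$ is a solution as required in Proposition~\ref{prop.values}(ii). The other implication is trivial, and the last assertion follows from Lemma~\ref{lem.varphi}(i).

\noindent(ii).\ We work modulo $\p\in\Sigma$ and write $Bu_1=\lambda\xi$. Then $x_i$ equals $\lambda A^{i-1}\xi$ plus a linear combination of $\xi,\ldots,A^{i-2}\xi$. So $d(u)=\delta_\p\lambda^n$, and the condition is necessary. If it holds, then for each $\p\in\Sigma$ there is a $u$ over $R$ with $d(u)/\ve\in1+\p$. By Hensel's lemma this quotient is the $n$-th power of a unit of $\hat R_\p$. Rescaling $u$ we see that $\ve$ is a value of $d$ over $\hat R_\p$. Now apply (i).
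\end{proof}

\begin{rems}
1.\ If the rank is $\ge3$ and $\Sigma$ is empty, then $d$ takes every value in $R$, by Proposition~\ref{prop.values}(ii). So such a reachable pair is cyclisable over any Dedekind domain.\\
2.\ Let $R=\mb R[y]$. By Theorem~\ref{thm.hasse}(ii) every reachable pair of rank $\ge3$ and odd dimension is cyclisable. In even dimension such a pair is cyclisable if and only if the numbers $\delta_\p$ at the real points of $\Sigma$ all have the same sign.\\
3.\ We make no claim about a local-global principle in rank two. There Proposition~\ref{prop.join} requires control of the square classes of $f_1,\ldots,f_{b-1}$, which in Theorem~\ref{thm.main} comes from the divisibility assumption.
\end{rems}

\end{document}
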